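\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[A short proof of the Masty{\l}o--Sinnamon theorem]{Random phases and a short proof of the Masty{\l}o--Sinnamon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masty{\l}o and Sinnamon proved that if the Fourier transform is bounded on a weighted rearrangement invariant space on $\R^n$, then the weight is bounded above and below and the space is $L^2$. We obtain both conclusions in about a page, from Plancherel's theorem and an average over random phases. The unweighted theorem of Brandolini and Colzani, on which the original proof depends, is not used and follows as a special case. The argument also shows that $L^2$ is the only Banach function space, rearrangement invariant or not, on which the Fourier transform is bounded.
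\end{abstract}

\maketitle

\section{Introduction}

Functions are measurable and complex valued on $\R^n$, and $|E|$ is the Lebesgue measure of $E$. The Fourier transform
$\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$
is applied only to integrable functions. Banach function spaces and rearrangement invariant spaces are as in \cite{BS}, and $\|f\|_X=\infty$ when $f\notin X$. We give a new proof of the main theorem of \cite{MS}.

\begin{theorem}[{Masty{\l}o--Sinnamon \cite[Theorem 2.5]{MS}}]\label{main}
Let $X$ be a rearrangement invariant space on $\R^n$, and let $w\colon\R^n\to[0,\infty)$ be measurable and not almost everywhere zero. Suppose there is $C>0$ such that
\[
\|w\widehat f\|_X\le C\|wf\|_X\qquad\text{whenever $f\in L^1$ and $wf\in X$.}
\]
Then $m=\essinf w$ and $M=\esssup w$ satisfy $0<m\le M<\infty$, and $X=L^2$ with equivalent norms.
\end{theorem}

\subsection*{Previous work}
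The case $w=1$ is due to Brandolini and Colzani \cite[Theorem 1(ii)]{BC}. The only earlier proof of Theorem~\ref{main} that I know is the one in \cite{MS}. It alternates a duality lemma with a smoothing theorem in order to replace $w$ and $1/w$ by convolutions. It then constructs a suitable approximate identity, tests on small cubes, and passes to two successive limits to obtain $M\le 2^{3n}C^2m$. Finally it quotes \cite{BC} for the conclusion $X=L^2$.

More recently, Saucedo and Tikhonov \cite{ST} characterized Fourier inequalities for a large class of spaces. Their hypotheses require compatibility with symmetric rearrangement, which fails for a general weight.

\subsection*{What is new}
We reverse the order of the argument. We first show that the weighted norm $\|wf\|_X$ is equivalent to $\|f\|_2$, and then read off the bounds on $w$. In the first step neither the weight nor rearrangement invariance plays a role.

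\begin{theorem}\label{general}
Let $\mathcal G$ be a nonempty set of measurable functions, and put
\[
N(f)=\sup_{g\in\mathcal G}\int|fg|\in[0,\infty],\qquad \beta=\sup_{g\in\mathcal G}\|g\|_2 .
\]
Suppose that $0<N(f_0)<\infty$ for some $f_0$, and that there is $C>0$ with $N(\widehat f\,)\le CN(f)$ for all $f\in L^1$. Then $0<\beta<\infty$ and, for every measurable $f$,
\begin{equation}\label{equiv}
N(f)\le\beta\|f\|_2\le 2C^2N(f).
\end{equation}
\end{theorem}

Every Banach function norm has this form. Indeed, if $X'$ is the associate space of a Banach function space $X$, the Lorentz--Luxemburg theorem \cite[Theorem I.2.7]{BS} states that
\begin{equation}\label{LL}
\|f\|_X=\sup\Big\{\int|fg| : \|g\|_{X'}\le1\Big\}\qquad\text{for every measurable $f$.}
\end{equation}
This textbook fact is also used in \cite{MS}. Beyond the definitions, it is all that we need about function spaces.

Section~\ref{proof} contains the entire proof of Theorems~\ref{main} and~\ref{general}. It needs no smoothing, approximate identity, differentiation theorem or interpolation, and it gives the dimension-free bound $M\le2C^2m$. Section~\ref{extra} contains two complements that the proof does not use: the optimal bound $M\le C^2m$, and a short proof of the companion $L^p$--$L^q$ theorem of \cite{MS}. I have not found Theorem~\ref{general} or the optimal bound in the literature.

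The tools are classical. Randomizing signs to obtain necessary conditions in Fourier analysis goes back to Littlewood and to Paley and Zygmund, and Khintchine's inequality is also used in \cite{ST}. Pairing a Fourier inequality with its dual is an idea already present in \cite{MS}.

\section{The proof}\label{proof}

The functional $N$ does not see the phase of a function. On the other hand, with random phases the Fourier transforms of any two functions spread out in the same way, and so Cauchy--Schwarz can be reversed for them.

We use the simplest case of Khintchine's inequality. If $\varepsilon_1,\dots,\varepsilon_k$ are independent and uniformly distributed on $\{\pm1,\pm i\}$, and $c_1,\dots,c_k\in\mathbb C$, then
\begin{equation}\label{K}
\E\Big|\sum_j\varepsilon_jc_j\Big|\ge\frac1{\sqrt2}\Big(\sum_j|c_j|^2\Big)^{1/2}.
\end{equation}
To see this, let $Z=\sum\varepsilon_jc_j$ and $\sigma^2=\sum|c_j|^2$. Expanding gives $\E|Z|^2=\sigma^2$ and $\E|Z|^4=2\sigma^4-\sum|c_j|^4$. H\"older's inequality then gives $\sigma^2\le(\E|Z|)^{2/3}(2\sigma^4)^{1/3}$, which is \eqref{K}.

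\begin{lemma}\label{phases}
For $f,g\in L^1\cap L^2$,
\[
\sup_{u,v}\int|\widehat{uf}|\,|\widehat{vg}|\ \ge\ \tfrac12\|f\|_2\|g\|_2,
\]
where $u$ and $v$ range over the measurable functions of modulus one.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Plancherel, replacing $(f,g)$ by $(f_1,g_1)$ changes each integral by at most $\|f-f_1\|_2\|g\|_2+\|f_1\|_2\|g-g_1\|_2$. So both sides are continuous in the $L^2$ norm, and we may assume that $f$ and $g$ are step functions on a common grid:
\[
f=\sum_{j=1}^k a_j\phi(\cdot-x_j),\qquad g=\sum_{j=1}^k b_j\phi(\cdot-x_j).
\]
Here $\phi=|Q|^{-1/2}\chi_Q$ for a cube $Q$, and the cubes $x_j+Q$ are disjoint. Let $u=\varepsilon_j$ on $x_j+Q$ and $u=1$ elsewhere, and let $v$ be an independent copy of $u$. By \eqref{K}, for every $\xi$,
\[
\E|\widehat{uf}(\xi)|=|\widehat\phi(\xi)|\ \E\Big|\sum_j\varepsilon_ja_je^{-2\pi ix_j\cdot\xi}\Big|\ge\frac1{\sqrt2}\,\|f\|_2\,|\widehat\phi(\xi)|,
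\]
and likewise for $vg$. By independence and Plancherel,
\[
\E\int|\widehat{uf}|\,|\widehat{vg}|\ge\tfrac12\|f\|_2\|g\|_2\int|\widehat\phi|^2=\tfrac12\|f\|_2\|g\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $f\ne0$ and $g\in\mathcal G$. Let $F,G\in L^1\cap L^2$ satisfy $|F|\le|f|$ and $|G|\le|g|$. If $h\in L^1$ and $|h|\le|\widehat F|$, then Fubini's theorem and two applications of the hypothesis give
\[
\Big|\int h\,\widehat G\Big|=\Big|\int\widehat h\,G\Big|\le N(\widehat h)\le CN(h)\le CN(\widehat F)\le C^2N(F)\le C^2N(f).
\]
Choose $h$ so that $h\widehat G=|\widehat F||\widehat G|$ on a ball and $h=0$ outside it. Letting the ball grow, we get
\[
\int|\widehat F|\,|\widehat G|\le C^2N(f).
\]
This applies equally to $uF$ and $vG$ when $|u|=|v|=1$. Lemma~\ref{phases} therefore gives $\|F\|_2\|G\|_2\le2C^2N(f)$. Taking the supremum over $F$ and $G$ (by monotone convergence), and then over $g$, we obtain
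\[
\beta\|f\|_2\le2C^2N(f).
\]
The choice $f=f_0$ shows that $\beta<\infty$, and $\beta>0$ because $N(f_0)>0$. Finally, $N(f)\le\beta\|f\|_2$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\mathcal G=\{wg:\|g\|_{X'}\le1\}$, so that $N(f)=\|wf\|_X$ by \eqref{LL}. Choose $E\subset\{w>0\}$ of finite positive measure, and let $f_0=1/w$ on $E$ and $f_0=0$ elsewhere. Then $N(f_0)=\|\chi_E\|_X\in(0,\infty)$. So Theorem~\ref{general} applies and \eqref{equiv} holds.

The assumptions on $w$ give $m<\infty$ and $M>0$. Let $a>m$ and $0<b<M$, and choose sets $A\subset\{w\le a\}$ and $B\subset\{w\ge b\}$ of the same finite positive measure. By \eqref{equiv},
\[
b\|\chi_B\|_X\le N(\chi_B)\le\beta|B|^{1/2}=\beta|A|^{1/2}\le2C^2N(\chi_A)\le2C^2a\|\chi_A\|_X .
\]
Rearrangement invariance gives $\|\chi_A\|_X=\|\chi_B\|_X\in(0,\infty)$, so $b\le2C^2a$. Hence $M\le2C^2m$, which forces $m>0$ and $M<\infty$. Since $m\|f\|_X\le N(f)\le M\|f\|_X$, it now follows from \eqref{equiv} that $X=L^2$ with equivalent norms.
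\end{proof}

\section{Two complements}\label{extra}

\subsection{The optimal constant}
Quadratic phases in place of random ones remove the factor $2$. Prescribing the modulus of a Fourier transform by stationary phase is a familiar device in optical beam shaping; see, for example, \cite{GVDM}.

\begin{proposition}
Lemma~\ref{phases} holds with $1$ in place of $\frac12$. Consequently \eqref{equiv} holds with $C^2$ in place of $2C^2$, and $M\le C^2m$ in Theorem~\ref{main}. For every $C>1$, the bound $C^2$ for $M/m$ is best possible.
\end{proposition}

In particular, if $C=1$ in Theorem~\ref{main}, then $w$ is constant almost everywhere and $\|\cdot\|_X$ is a multiple of $\|\cdot\|_2$.

\begin{proof}
Let $I,J$ be bounded open intervals and put $\kappa=|J|/|I|$. Let $P$ be a real quadratic polynomial such that $P'$ maps $I$ increasingly onto $J$, and define $x_\xi\in\R$ by $P'(x_\xi)=\xi$. Completing the square and using the Fresnel integral $\int_{-\infty}^\infty e^{\pi it^2}dt=e^{\pi i/4}$, we find for $\xi\notin\partial J$ that
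\[
\lambda^{1/2}\Big|\int_Ie^{2\pi i\lambda(P(x)-x\xi)}dx\Big|
=\kappa^{-1/2}\Big|\int_{\sqrt{\lambda\kappa}\,(I-x_\xi)}e^{\pi it^2}dt\Big|
\longrightarrow\kappa^{-1/2}\chi_J(\xi)
\]
as $\lambda\to\infty$. Taking products over the coordinates, we obtain for any two axis-parallel boxes $Q,R\subset\R^n$ a real polynomial $P_{Q,R}$ such that
\begin{equation}\label{box}
\lambda^{n/2}\big|(e^{2\pi i\lambda P_{Q,R}}\chi_Q)^\wedge(\lambda\xi)\big|\longrightarrow(|Q|/|R|)^{1/2}\chi_R(\xi)\quad\text{for almost every $\xi$.}
\end{equation}

As in Lemma~\ref{phases}, it is enough to treat step functions, and we may assume $\|f\|_2=\|g\|_2=1$. Write $f=\sum c_j\chi_{Q_j}$, a finite sum with disjoint axis-parallel cubes $Q_j$ and $c_j\neq0$. Cut $[0,1]^n$ into slabs $R_j$ of volume $|c_j|^2|Q_j|$. Let $u_\lambda=e^{2\pi i\lambda P_{Q_j,R_j}}$ on $Q_j$ and $u_\lambda=1$ elsewhere.

At almost every $\xi\in[0,1]^n$, \eqref{box} shows that one term of $\lambda^{n/2}\widehat{u_\lambda f}(\lambda\xi)$ tends to $1$ in modulus, while the others tend to $0$. Construct $v_\lambda$ from $g$ in the same way. By a change of variables and Fatou's lemma,
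\[
\liminf_{\lambda\to\infty}\int|\widehat{u_\lambda f}|\,|\widehat{v_\lambda g}|
\ge\liminf_{\lambda\to\infty}\int_{[0,1]^n}\lambda^n|\widehat{u_\lambda f}(\lambda\xi)|\,|\widehat{v_\lambda g}(\lambda\xi)|\,d\xi\ge1 .
\]
This proves the first assertion, and the proofs in Section~\ref{proof} then give the second.

For optimality, take $X=L^2$, $1<t<C$ and $s=\sqrt{t^2-1}$. Let $A,B$ be disjoint sets of measure $\delta>0$. Put $w=1/t$ on $A$, $w=t$ on $B$, and $w=1$ elsewhere, so that
\[
w^2\le1+s^2\chi_B\qquad\text{and}\qquad 1+s^2\chi_{A^c}\le t^2w^2.
\]
For $f\in L^1\cap L^2$ we have $\|\chi_B\widehat{\chi_Af}\|_2\le\delta^{1/2}\|\chi_Af\|_1\le\delta\|f\|_2$, and hence $\|\chi_B\widehat f\|_2\le\|\chi_{A^c}f\|_2+\delta\|f\|_2$. Therefore
\begin{align*}
\|w\widehat f\|_2&\le\big(\|f\|_2^2+s^2\|\chi_B\widehat f\|_2^2\big)^{1/2}\\
&\le\big(\|f\|_2^2+s^2\|\chi_{A^c}f\|_2^2\big)^{1/2}+s\delta\|f\|_2\le t(1+s\delta)\|wf\|_2 .
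\end{align*}
For small $\delta$ the hypothesis of Theorem~\ref{main} thus holds with constant $C$. The ratio $M/m=t^2$ can be taken arbitrarily close to $C^2$.
\end{proof}

\subsection{The $L^p$--$L^q$ theorem}
Smoothing can also be removed from the second theorem of \cite{MS}. We keep their test on small cubes, but intersect the cubes with level sets of $w$.

\begin{theorem}[{\cite[Theorem 2.6]{MS}}]
Let $p,q\in[1,\infty]$ and let $w\colon\R^n\to(0,\infty)$ be measurable. Suppose that $\|w\widehat f\|_q\le C\|wf\|_p$ whenever $f\in L^1$ and $wf\in L^p$. Then $0<\essinf w\le\esssup w<\infty$, $q=p'$ and $p\le2$.
\end{theorem}

\begin{proof}
Let $g\in L^1$ with $g/w\in L^{q'}$. If $h\in L^1$ and $\|wh\|_p\le1$, then
$|\int h\widehat g|=|\int\widehat hg|\le C\|g/w\|_{q'}$.
Truncation and the converse of H\"older's inequality give $\|\widehat g/w\|_{p'}\le C\|g/w\|_{q'}$. Define $s\in[\frac12,\infty]$ by $1/s=1/q+1/p'$. For $f\in L^1$ with $wf\in L^p$, H\"older's inequality yields
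\begin{equation}\label{product}
\|\widehat f\,\widehat g\|_s\le C^2\|wf\|_p\|g/w\|_{q'} .
\end{equation}

Let $a>\essinf w$ and $0<b<\esssup w$. By the Lebesgue density theorem, for small $r$ there are sets $A\subset\{w\le a\}$ and $B\subset\{w\ge b\}$, each of measure at least $r^n/2$ and each contained in an axis-parallel cube of side $r$. Let $x_0$ be the centre of the cube containing $A$. If $\max_k|\xi_k|\le1/(3nr)$, then $\cos(2\pi(x-x_0)\cdot\xi)\ge\frac12$ for $x\in A$, so $|\widehat{\chi_A}(\xi)|\ge r^n/4$. The same bound holds for $B$. With $f=\chi_A$ and $g=\chi_B$, \eqref{product} gives
\[
\frac{r^{2n}}{16}\Big(\frac2{3nr}\Big)^{n/s}\le C^2\,\frac ab\,r^{n/p+n/q'} .
\]
The powers of $r$ cancel, so $b\le16(3n/2)^{n/s}C^2a$. As before, $w$ is bounded above and away from zero.

It follows that $\|\widehat f\|_q/\|f\|_p$ is bounded over nonzero $f\in L^1\cap L^p$. We finish with the standard Gaussian test. For $f(x)=\exp(-\pi\rho e^{i\theta}|x|^2)$ with $\rho>0$ and $|\theta|<\pi/2$, we have $|\widehat f(\xi)|=\rho^{-n/2}\exp(-\pi\rho^{-1}|\xi|^2\cos\theta)$. Hence
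\[
\frac{\|\widehat f\|_q}{\|f\|_p}=c_{n,p,q}\,\rho^{\frac n2(\frac1p+\frac1q-1)}(\cos\theta)^{\frac n2(\frac1p-\frac1q)},\qquad c_{n,p,q}>0.
\]
Boundedness in $\rho$ forces $q=p'$. Boundedness in $\theta$ forces $p\le q$, and so $p\le2$.
\end{proof}

\end{document}
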